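\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\uY}{\underline{Y}}
\newcommand{\RDL}{R_{\mathrm{DL}}}
\newcommand{\RUB}{R_{\mathrm{UB}}}
\newcommand{\Cres}{C_{\mathrm{res}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Equal-Rate Capacity of the\\ AWGN Multiway Relay Channel at High SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the additive white Gaussian noise multiway relay channel, $L\ge3$ users of power $P$ exchange messages at a common rate through a relay of power $P_0$. At high SNR, the capacity was known to equal the downlink bound for $P_0$ up to about $LP/2$. It is shown that the true threshold is $L^2P/4-\Theta(P^{1/(L-1)})$. This determines the capacity for every $P_0$, up to an error that vanishes as $P$ grows. The achievability proof uses lattice codes and feedback. A new converse gives the matching second-order term and shows that the cut-set bound is not always tight. For encoders that ignore feedback, the threshold is located between $(L-1)P-1/L$ and $(L-1)P$ for all $P\ge2$.
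\end{abstract}

\section{Introduction}

This paper concerns the additive white Gaussian noise (AWGN) multiway relay channel (MWRC). Each of $L$ users wants the messages of all the others, all messages have the same rate, and the users hear only the relay. We ask how much power the users need to make full use of the downlink.

\subsection{Main Results}

Let $L\ge3$. Let each user have power $P$ and the relay have power $P_0$, with unit noise at every receiver. The equal-rate capacity $C$ is at most
\[
\RDL=\frac{1}{2(L-1)}\log(1+P_0).
\]
Let $P^*$ be the least $P$ for which $C=\RDL$, and put $\gamma=2^{2\RDL}=(1+P_0)^{1/(L-1)}$. Our main result (Theorem~\ref{thm:main}) is that, for every $P_0>0$,
\begin{equation}\label{eq:main}
\Big(1-\frac2L\Big)^2(\gamma-1)\;\le\;P^*-\frac{4P_0}{L^2}\;\le\;c_L(\gamma-1),
\end{equation}
where $c_L$ depends only on $L$. We also obtain
\begin{enumerate}
\item the capacity at high SNR, uniformly in $P_0$:
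\[
C=\frac1{2(L-1)}\log\big(1+\min\{P_0,L^2P/4\}\big)-O\big(P^{-(L-2)/(L-1)}\big);
\]
\item the exact capacity, achieved without feedback, if $P\ge2$ and $P_0\le(L-1)P-1/L$;
\item the exact capacity if $P_0=LP$, $L\ge5$ and $P\ge22$.
\end{enumerate}

\subsection{Related Work}

G\"und\"uz et al.~\cite{gunduz} studied the \emph{restricted} MWRC, in which a user's input depends only on its message. They analyzed decode-forward, compress-forward and amplify-forward. Ong, Kellett and Johnson~\cite{okj} let the users transmit in rotating pairs, each pair using the lattice scheme for the two-way relay channel~\cite{wilson,nam,nazer}. They proved that $C=\RDL$ if
\begin{equation}\label{eq:okj}
P_0\le\max\Big\{\frac{LP-1}{2},\,(1+LP)^{(L-1)/L}-1\Big\},
\end{equation}
and they determined $C$ to within a constant when $P_0=LP$. Lattice relaying for this channel was studied further in~\cite{noori,islam}. To our knowledge, \eqref{eq:okj} has remained the largest range in which the capacity is known.

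Feedback lets Gaussian transmitters combine coherently~\cite{coverleung,kramer}. Eswaran and Gastpar~\cite{eswaran} exploited this in the multiway channel with a common output, which is formally the case $P_0=\infty$, and found its sum capacity above an SNR threshold. There the users see the noisy output itself. Our converse shows that, at the rate $\RDL$, the relay can forward essentially none of its noise. Cooperation must therefore rest on functions of the messages alone.

Our strategy builds on several known ideas. Lattice decoding with MMSE scaling~\cite{erez} and lattice Gaussian inputs~\cite{ling,campello} turn the uplink into a noiseless adder. Random codebooks then let each user decode from the adder's output, as in the work of Ong and Johnson on deterministic uplinks~\cite{ongjohnson}. For cooperation we use linear hashing~\cite{korner} and block Markov coding with backward decoding~\cite{willems}. Ong~\cite{ong3} combined network coding and backward decoding for a three-way channel. Our converse uses a conditionally independent copy of a random sequence, a device also found in converses for the primitive relay channel~\cite{wu}.

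\subsection{Organization}

Section~\ref{sec:model} gives the model. Sections~\ref{sec:upper} and~\ref{sec:lower} derive upper and lower bounds, Section~\ref{sec:cap} combines them, and Section~\ref{sec:concl} lists what remains open. The appendices evaluate the general lower bound for two choices of auxiliary variables.

\section{Channel Model}\label{sec:model}

The relay is node $0$ and the users are nodes $1,\dots,L$, with $L\ge3$ throughout. In each channel use,
\[
Y_0=\sum_{i=1}^LX_i+Z_0,\qquad Y_i=X_0+Z_i\quad(1\le i\le L),
\]
where all noise samples are independent $\mathcal N(0,1)$ variables. In a code of length $n$ and rate $R$, the messages $W_1,\dots,W_L$ are independent and uniform on sets of size $\lceil2^{nR}\rceil$. The input $X_i[t]$ of user $i$ is a function of $(W_i,Y_i^{t-1})$, and $X_0[t]$ is a function of $Y_0^{t-1}$. The average power $\frac1n\sum_t\E X_i[t]^2$ is at most $P$ for a user and at most $P_0$ for the relay. User $i$ estimates all messages from $(W_i,Y_i^n)$.

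The \emph{equal-rate capacity} $C$ is the supremum of the rates at which the average error probability can be made to vanish. This is the model of~\cite{okj}. We write $\Cres$ for the capacity with restricted encoders. Padding a code with idle channel uses shows that $C$ and $\Cres$ are continuous in $P$.

Logarithms are to base 2. We put $\psi(x)=\frac12\log(1+x)$ and $h_0=\frac12\log2\pi e$. The letter $A$ always denotes a nonempty proper subset of the users, with complement $A^c$ and size $a$. We write $W$ for all the messages and $W_{-k}$ for all but $W_k$.

\section{Upper Bounds to the Equal-Rate Capacity}\label{sec:upper}

We begin with a cut-set bound. Its uplink term also applies to the common-output channel of~\cite{eswaran}, and we claim no novelty for it. We need its proof for the theorem that follows.

\begin{lemma}\label{lem:cut}
The equal-rate capacity satisfies
\[
C\le\RUB\triangleq\frac1{L-1}\,\psi\big(\min\{P_0,L^2P/4\}\big).
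\]
\end{lemma}

\begin{IEEEproof}
Take codes whose rates tend to $C$ and whose error probabilities tend to zero. Put $S=\sum_{i=1}^LX_i$, $\uY=(Y_1,\dots,Y_L)$ and $\Omega=(Y_0^n,\uY^n)$. The messages and the past outputs determine all current inputs, so
\begin{equation}\label{eq:noise}
h(\Omega|W)=(L+1)nh_0,\qquad h(\uY^n|W,Z_0^n)=Lnh_0 .
\end{equation}
For every user $j$, Fano's inequality gives
\begin{equation}\label{eq:dl}
n(L-1)C-o(n)\le I(W_{-j};Y_j^n|W_j)\le n\psi(P_0)+nh_0-h(Y_j^n|W).
\end{equation}
Since $h(Y_j^n|W)\ge nh_0$, we get $C\le\RDL$.

The identity $\sum_k(S-\frac L2X_k)^2=\frac{L^2}4\sum_kX_k^2$ shows that some user $k$ has
\begin{equation}\label{eq:Delta}
\Delta\triangleq\frac1n\sum_t\E\Big(S[t]-\frac L2X_k[t]\Big)^2\le\frac{L^2P}4 .
\end{equation}
Expand $h(\Omega|W_k)$ by the chain rule. At time $t$, subtract the known value $\frac L2X_k[t]$ from $Y_0[t]$, and the known value $X_0[t]$ from each $Y_j[t]$ with $j\ge1$. The Gaussian maximum-entropy bound and Jensen's inequality give
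\begin{equation}\label{eq:ul}
n(L-1)C-o(n)\le h(\Omega|W_k)-h(\Omega|W)\le n\psi(\Delta),
\end{equation}
which completes the proof.
\end{IEEEproof}

Equality in \eqref{eq:ul} requires the input of user $k$ to be proportional to its estimate of the sum of the other inputs. When the downlink is saturated, such an input carries no new information. This tension yields a stronger bound.

\begin{theorem}\label{thm:conv}
If $C=\RDL$, then
\[
P_0+\frac{(L-2)^2}{4}(\gamma-1)\le\frac{L^2P}{4}.
\]
\end{theorem}

\begin{IEEEproof}
Keep the codes and the user $k$ of the previous proof. Put $d=L/2-1$, $Z=Z_0$, $S'=S-X_k$ and
\[
m_t=\E\big[S'[t]\,\big|\,W_k,Z^{t-1},\uY^{t-1}\big].
\]
We have $S-\frac L2X_k=S'-dX_k$, and $X_k[t]$ is a function of the conditioning variables. By orthogonality, $\Delta=\Delta_1+\Delta_2$, where
\[
\Delta_1=\frac1n\sum_t\E(m_t-dX_k[t])^2,\qquad \Delta_2=\frac1n\sum_t\E(S'[t]-m_t)^2 .
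\]
By \eqref{eq:Delta}, it suffices to prove that $\Delta_1\ge d^2(\gamma-1)-o(1)$ and $\Delta_2\ge P_0-o(1)$.

\emph{The first term:} The density of $\uY^{t-1}$ given $(W,Z^{t-1})$ is a product of Gaussian factors centered at the relay's inputs. These inputs are functions of past values of $Y_0=(X_k+Z)+S'$, and $S'$ is a function of $W_{-k}$ and past values of $\uY$. Hence the posterior law of $W_{-k}$ given $(W_k,Z^{t-1},\uY^{t-1})$ depends only on $(X_k+Z)^{t-1}$ and $\uY^{t-1}$. So does $m_t$. Since $X_k+Z=Y_0-S'$, it follows that $m_t$ is a function of $(W_{-k},Y_0^{t-1},\uY^{t-1})$.

Now argue as in \eqref{eq:ul}, conditioning on $W_{-k}$ and subtracting $S'[t]+m_t/d$ from $Y_0[t]$. This gives
\[
nC-o(n)\le h(\Omega|W_{-k})-h(\Omega|W)\le n\psi(\Delta_1/d^2).
\]
As $2^{2C}=\gamma$, the bound on $\Delta_1$ follows.

\emph{The second term:} Since $C=\RDL$, \eqref{eq:dl} gives $h(Y_j^n|W)\le nh_0+o(n)$ for every $j$. With \eqref{eq:noise}, this yields
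\begin{equation}\label{eq:small}
I(Z^n;W,\uY^n)=h(\uY^n|W)-Lnh_0=o(n).
\end{equation}
Let $\tilde Z^n$ be a conditionally independent copy of $Z^n$ given $(W,\uY^n)$. It is independent of $W$. Since $\Omega$ is a function of $(W,\uY^n,Z^n)$, \eqref{eq:small} gives $I(\tilde Z^n;\Omega|W)=o(n)$.

Let $\tilde m_t$ be $m_t$ evaluated at $(W_k,\tilde Z^{t-1},\uY^{t-1})$, and let $e_t=S'[t]-\tilde m_t$. Then $\frac1n\sum_t\E e_t^2=\Delta_2$. Argue as in \eqref{eq:ul} once more, conditioning on $(W_k,\tilde Z^n)$ and subtracting $X_k[t]+\tilde m_t$ from $Y_0[t]$:
\begin{align}
n\psi(P_0)-o(n)&\le h(\Omega|W_k,\tilde Z^n)-h(\Omega|W,\tilde Z^n)\nonumber\\
&\le\frac n2\log\Big(\frac1n\sum_t\E(Z[t]+e_t)^2\Big)+o(n).\label{eq:copy}
\end{align}
It remains to bound the cross terms. Let $\hat Z^n=\E[Z^n|W,\uY^n]$. The maximum-entropy bound gives
\[
I(Z^n;W,\uY^n)\ge-\frac n2\log\big(1-\E\|\hat Z^n\|^2/n\big),
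\]
so $\E\|\hat Z^n\|^2=o(n)$. By conditional independence and the Cauchy--Schwarz inequality, $\sum_t\E(Z[t]e_t)=\sum_t\E(\hat Z[t]e_t)=o(n)$. Thus \eqref{eq:copy} gives $P_0\le\Delta_2+o(1)$.
\end{IEEEproof}

\section{Lower Bounds to the Equal-Rate Capacity}\label{sec:lower}

\subsection{Existing Strategies}

The first rate below is achieved when the relay decodes all messages (complete-decode-forward~\cite{gunduz}). The second is achieved when it decodes modulo sums of pairs (functional-decode-forward~\cite{okj}).

\begin{proposition}\label{prop:old}
The capacity $\Cres$ is at least each of
\[
\min\Big\{\frac{\psi(LP)}L,\RDL\Big\}\quad\text{and}\quad\min\Big\{\frac1{2(L-1)}\log\frac{1+LP}2,\RDL\Big\}.
\]
\end{proposition}

\subsection{Sum-Decode-Forward}

In our strategy all users transmit at once, and the relay decodes the real sum of their inputs. The residue of this sum modulo a sublattice conveys a function $F$ of the new messages. Once the users know $F$, their data are conditionally dependent, and they can send the rest of these data coherently. The broadcast of $F$ need not waste downlink rate, because $F$ is itself information about the messages.

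We use Siegel's theorem~\cite{siegel}. For $n\ge2$, the lattices of covolume $v$ in $\R^n$ carry a unique $\mathrm{SL}_n(\R)$-invariant probability law. Under this law,
\begin{equation}\label{eq:siegel}
\E\sum_{\lambda\in\Lambda\setminus\{0\}}f(\lambda)=\frac1v\int f
\end{equation}
for every integrable $f\ge0$. We call such a lattice \emph{random}. The following smoothing property is standard.

\begin{lemma}\label{lem:flat}
Fix $u,\epsilon>0$, and let $\Lambda$ be random with covolume $v\le(2\pi eu)^{n/2}2^{-n\epsilon}$. The expected total variation distance between $\mathcal N(0,uI_n)\bmod\Lambda$ and the uniform law on $\R^n/\Lambda$ tends to zero as $n\to\infty$.
\end{lemma}

\begin{IEEEproof}
Let $f$ be the Gaussian density, set to zero where it exceeds $(2\pi eu)^{-n/2}2^{n\epsilon/2}$. Then $\int f\to1$. The squared $L^2$ distance on $\R^n/\Lambda$ between the periodization of $f$ and its average is
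\[
\sum_{\lambda\in\Lambda}\int f(x)f(x+\lambda)\,dx-\frac1v\Big(\int f\Big)^2 .
\]
By \eqref{eq:siegel}, this has mean $\int f^2$. So the expected $L^1$ distance is at most $(v\int f^2)^{1/2}\le2^{-n\epsilon/4}$.
\end{IEEEproof}

The strategy is specified by the following auxiliary variables. Let $G_1,\dots,G_L$ be independent and discrete. Let $F=\sum_if_i(G_i)$, where the $f_i$ take values in $\Z^\ell$ and $\E\|F\|<\infty$. Let $U_i\in\R^N$ be a function of $(G_i,F)$, and put $U=\sum_iU_i$. Fix $\nu>0$, let $V_A\sim\mathcal N(0,a\nu I_N)$ be independent of the $G_i$, and define
\[
H_A=\frac1NH(F|G_{A^c}),\qquad h_A=\frac1Nh(U+V_A|F,G_{A^c}),\qquad r=\max_AH_A .
\]
Finally, fix $\sigma^2\ge Q/(1+Q)$, where $Q=\E\|U\|^2/N+L\nu$. The choice $\sigma^2=1$ is always allowed.

\begin{theorem}\label{thm:sdf}
Suppose that
\begin{equation}\label{eq:hyp}
\max_i\E\|U_i\|^2/N+\nu\le P,\qquad \nu>2\sigma^22^{2r},\qquad r<\psi(P_0).
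\end{equation}
Then $C\ge R$ whenever, for every $A$,
\begin{equation}\label{eq:rate}
aR<H_A-r+\min\Big\{h_A-\frac12\log(2\pi e\sigma^2),\ \psi(P_0)\Big\}.
\end{equation}
If $F$ is constant, the same conclusion holds for $\Cres$.
\end{theorem}

\begin{IEEEproof}
Fix a sufficiently small $\epsilon>0$ and an integer $B$. Each user sends messages $W_{i,1},\dots,W_{i,B}$ of rate $R$ in $B+3$ blocks of length $n$, where $N$ divides $n$. The messages with indices $-1,0,B+1,B+2$ are known constants. A bold auxiliary variable denotes $n/N$ independent copies, and functions act on each copy separately.

\emph{The code:} Choose a prime $q$ with $1\le q\,2^{-n(r+2\epsilon)}\le2$. Let $\Lambda$ be a random lattice of covolume $v=(2\pi e\sigma^2)^{n/2}2^{n\epsilon}$. Let $\Lambda'$ be the kernel of a uniformly chosen surjective homomorphism $\Lambda\to\Z_q$, and identify $\Lambda/\Lambda'$ with $\Z_q$. The law of $\Lambda'$ is invariant, so $\Lambda'$ is a random lattice of covolume $qv$.

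Let $\eta$ be the total variation distance of $\mathcal N(0,\frac\nu2I_n)\bmod\Lambda'$ from uniform. By \eqref{eq:hyp} and Lemma~\ref{lem:flat}, $\E\eta\to0$. Shifting the Gaussian or increasing its variance does not increase this distance.

Draw the following independently:
\begin{itemize}
\item a codeword $\bs G_{i,b}(w)$ for each user $i$, index $b$ and message $w$;
\item dithers $\bs D_{i,b}$, uniform on a fundamental cell of $\Lambda'$;
\item a uniformly chosen homomorphism $\chi:\Z^{\ell n/N}\to\Z_q$;
\item a uniform bin index of rate $R_{\rm bin}=\max\{0,\max_A(aR-H_A)\}+2\epsilon$ for each point of $\Lambda$.
\end{itemize}
Write $\bs G_{i,b}=\bs G_{i,b}(W_{i,b})$ and $\bs F_b=\sum_if_i(\bs G_{i,b})$.

\emph{Uplink:} At the start of block $b\le B+2$, user $i$ knows $\bs F_{b-2}$. It computes $\bs U_i$ from $(\bs G_{i,b-2},\bs F_{b-2})$ and forms the coset
\[
\mathcal K_i=\bs D_{i,b}+\chi(f_i(\bs G_{i,b}))\in\R^n/\Lambda'.
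\]
It sends a point $\bs X_i\in\mathcal K_i$, drawn with probability proportional to $\exp(-\|\bs X_i-\bs U_i\|^2/2\nu)$. The draw uses an independent seed for each value of $(i,b,W_{i,b-2})$, and these seeds are part of the code. If $\|\bs X_i\|^2>n(P+\epsilon)$, the user stays silent and we count an error.

It suffices to bound each error probability in the run where no user is silenced and all earlier decisions are replaced by the true values. In that run, the $\mathcal K_i$ are uniform and independent of each other and of the codebooks, given the lattices. We compare the run with an \emph{ideal law}, under which
\[
\bs X_i=\bs U_i+\bs V_i,\qquad \mathcal K_i=\bs X_i\bmod\Lambda',
\]
with independent $\bs V_i\sim\mathcal N(0,\nu I_n)$. The conditional law of $\bs X_i$ given $(\bs U_i,\mathcal K_i)$ is the same in both cases. So the two joint laws of the lattices and $(\bs G_{i,b-2},\mathcal K_i,\bs X_i)_i$ are within $L\,\E\eta=o(1)$ in total variation. In particular, the energy limit is exceeded with vanishing probability.

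The sum $\bs S=\sum_i\bs X_i$ lies in $\Lambda+\sum_i\bs D_{i,b}$. Put $\alpha=Q/(1+Q)$. The relay looks for a unique point of this coset within distance $\sqrt{n\sigma^2}\,2^{\epsilon/2}$ of $\alpha\bs Y_0$. Under the ideal law, $\|\alpha\bs Y_0-\bs S\|^2/n\to\alpha\le\sigma^2$ in probability, and $(\bs S,\bs Y_0)$ is independent of $\Lambda$. By \eqref{eq:siegel}, the decoding ball contains another point of the coset with probability at most its volume divided by $v$, which is at most $2^{-n\epsilon/2}$. So the relay reliably obtains $\bs S-\sum_i\bs D_{i,b}\in\Lambda$. The class of this point in $\Z_q$ is $\chi(\bs F_b)$.

\emph{Downlink:} In block $b+1$ the relay broadcasts the class and the bin index of this point, using a code for the point-to-point AWGN channel. This is reliable, because \eqref{eq:hyp} and \eqref{eq:rate} give $r+3\epsilon+R_{\rm bin}<\psi(P_0)$.

User $k$ then lists the sequences $\bs f$ that have entries in $(-q/2,q/2)$ and satisfy $p(\bs f|\bs G_{k,b})\ge2^{-n(r+\epsilon)}$. The list has at most $2^{n(r+\epsilon)}$ members, and it contains $\bs F_b$ with probability tending to one. In that case, each other member has the same value of $\chi$ with probability $1/q$. Hence the user recovers $\bs F_b$ in time for block $b+2$.

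\emph{Decoding the messages:} User $k$ works backward through $b=B+2,\dots,3$. At step $b$ it knows the messages with index $b$, and hence all the $\mathcal K_i$. For each candidate tuple of messages with index $b-2$ that agrees with its own message, it computes the values of $\bs F_{b-2}$ and $\bs S$ that the tuple would have produced. It accepts the tuple if the former is correct and the latter gives the received bin index. The true tuple is always accepted.

Drop the block indices, and consider a candidate that is wrong exactly on $A$. Put $\bs S_A=\sum_{i\in A}\bs X_i$. Let $\pi$ be the probability mass function of $(\bs F,\bs S_A)$ given the lattices, $\bs G_{A^c}$ and $(\mathcal K_i)_{i\in A}$. The candidate produces an independent draw from $\pi$. If it produces the true $\bs F$, then it also produces the true inputs of the users outside $A$. So its conditional probability of acceptance is at most
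\[
\pi(\bs F,\bs S_A)+p(\bs F|\bs G_{A^c})\,2^{-nR_{\rm bin}} .
\]
By the law of large numbers, the second term is at most $2^{-n(aR+\epsilon)}$ with probability tending to one. We claim that the same is true of the first term. A union bound over the at most $2^{naR}$ candidates then shows that decoding is reliable.

To prove the claim, let $\mathcal L$ be the set on which $\pi>2^{-n(aR+\epsilon)}$. It has at most $2^{n(aR+\epsilon)}$ elements. Work under the ideal law. Given $\sum_{i\in A}\bs V_i$, reveal the $\bs V_i$ with $i\in A$ one at a time. Each of the first $a-1$ is conditionally white Gaussian with variance at least $\nu/2$. At a further cost of $(a-1)\E\eta$ in total variation, we may therefore assume that, given the lattices, their cosets are uniform and independent of $(\bs G_1,\dots,\bs G_L,\bs S_A)$.

Condition on these $a-1$ cosets, the lattices and $\bs G_{A^c}$. Now $\mathcal L$ is a function of $\bs S_A\bmod\Lambda'$. The set
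\[
\{(\bs f,\bs s):(\bs f,\bs s)\in\mathcal L(\bs s\bmod\Lambda')\}
\]
has measure at most $qv\,2^{n(aR+\epsilon)}$, for counting measure times Lebesgue measure. With probability tending to one, the density of $(\bs F,\bs S_A)$ given $\bs G_{A^c}$, at its realized value, is at most $2^{-n(H_A+h_A-\epsilon)}$. Thus
\[
\Pr\{(\bs F,\bs S_A)\in\mathcal L\}\le o(1)+qv\,2^{n(aR-H_A-h_A+2\epsilon)},
\]
which tends to zero by \eqref{eq:rate}. This proves the claim.

Some realization of the code therefore has vanishing error probability, rate $BR/(B+3)$ and user power at most $P+\epsilon$. Let $B\to\infty$ and $\epsilon\to0$. If $F$ is constant, the encoders do not use their received signals.
\end{IEEEproof}

Two choices of the auxiliary variables give rates in closed form.

\begin{corollary}\label{cor:res}
If $P\ge2$, then
\[
\Cres\ge\frac1{L-1}\,\psi\big(\min\{P_0,(L-1)P-1/L\}\big).
\]
\end{corollary}

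\begin{IEEEproof}
Take $N=1$, $F=0$, $U_i=0$, $\nu=P$ and $\sigma^2=LP/(1+LP)$. Then $x=\nu/\sigma^2=P+1/L>2$, and \eqref{eq:rate} reads $aR<\min\{\frac12\log(ax),\psi(P_0)\}$. For $x\ge2$ and integers $a\ge1$ we have $ax\ge(1+1/a)^a$, that is,
\begin{equation}\label{eq:mono}
\frac{\log(ax)}a\ge\frac{\log((a+1)x)}{a+1}.
\end{equation}
So the constraint with $a=L-1$ implies the others.
\end{IEEEproof}

\begin{corollary}\label{cor:group}
Let $s\in\{2,\dots,L-1\}$ and $0<\nu<P$, and put $\Gamma=(L-1)\nu+s(L-s)(P-\nu)$. If
\begin{equation}\label{eq:group}
\nu\ge2\Big(\frac{\Gamma}{(L-1)\nu}\Big)^{L(s-1)/(L-s)},
\end{equation}
then $C\ge\frac1{2(L-1)}\log\min\{1+P_0,\Gamma\}$.
\end{corollary}

\begin{IEEEproof}
See Appendix~\ref{app:group}, where groups of $s$ users send common codewords.
\end{IEEEproof}

\section{The Equal-Rate Capacity}\label{sec:cap}

A third choice of the auxiliary variables matches Theorem~\ref{thm:conv} in its leading term and in the order of its second term.

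\begin{theorem}\label{thm:main}
For every $L\ge3$ there is a constant $c_L$ such that the following holds for all $P_0>0$, with $\gamma=(1+P_0)^{1/(L-1)}$.
\begin{enumerate}
\item If $P\ge4P_0/L^2+c_L(\gamma-1)$, then $C=\frac1{2(L-1)}\log(1+P_0)$.
\item If $P<4P_0/L^2+(1-2/L)^2(\gamma-1)$, then $C<\frac1{2(L-1)}\log(1+P_0)$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Part 2 follows from Lemma~\ref{lem:cut} and Theorem~\ref{thm:conv}. Appendix~\ref{app:main} gives constants $\gamma_0\ge2$ and $c$, depending only on $L$, such that $C=\RDL$ whenever
\begin{equation}\label{eq:suff}
\gamma\ge\gamma_0\quad\text{and}\quad P\ge4(1+P_0)/L^2+c\gamma .
\end{equation}
If $\gamma<\gamma_0$, Proposition~\ref{prop:old} gives $P^*\le(\gamma^L-1)/L\le\gamma_0^{L-1}(\gamma-1)$. So Part 1 holds with $c_L=\max\{1+2c,\gamma_0^{L-1}\}$.
\end{IEEEproof}

\begin{corollary}\label{cor:high}
For fixed $L\ge3$ and $P\to\infty$,
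\[
0\le\RUB-C=O\big(P^{-(L-2)/(L-1)}\big)
\]
uniformly in $P_0$. If $P_0=L^2P/4$, then $C<\RUB$ for every $P>0$.
\end{corollary}

\begin{IEEEproof}
For a suitable constant $c'$ and large $P$, Part 1 of Theorem~\ref{thm:main} applies to all $P_0\le P_0'\triangleq L^2P/4-c'P^{1/(L-1)}$. For larger $P_0$, monotonicity in $P_0$ gives $(L-1)(\RUB-C)\le\psi(L^2P/4)-\psi(P_0')$, which has the stated order. The last assertion follows from Part 2.
\end{IEEEproof}

The next two cases have explicit constants.

\subsection{Restricted Encoders}

\begin{theorem}\label{thm:res}
If $P\ge2$ and $P_0\le(L-1)P-1/L$, then $\Cres=C=\RDL$. If $P_0>(L-1)P$, then $\Cres<\RDL$.
\end{theorem}

\begin{IEEEproof}
The first assertion follows from Corollary~\ref{cor:res} and Lemma~\ref{lem:cut}. The second follows from the bound $\Cres\le\psi((L-1)P)/(L-1)$ of~\cite[Sec.~III-A]{gunduz}.
\end{IEEEproof}

\begin{remark}
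The first term in \eqref{eq:okj} is the larger one only if $1+LP>2^L$, which forces $P>2$. So Theorem~\ref{thm:res} strictly extends \eqref{eq:okj} wherever that range goes beyond complete-decode-forward. Also, since $L^2/4>L-1$, feedback increases the capacity for every $L\ge3$ when $P$ is large and $P_0>(L-1)P$.
\end{remark}

\subsection{Relay Power Proportional to the Number of Users}

\begin{theorem}
Let $P_0=LP$.
\begin{enumerate}
\item If $L\ge5$ and $P\ge22$, then $C=\frac1{2(L-1)}\log(1+LP)$.
\item If $L\in\{3,4\}$, then $C<\frac1{2(L-1)}\log(1+LP)$ for all $P>0$. As $P\to\infty$, the capacity is $\frac14\log(1+9P/4)-O(P^{-1/2})$ for $L=3$, and $\frac16\log(1+4P)-O(P^{-2/3})$ for $L=4$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
For Part 1, apply Corollary~\ref{cor:group} with $s=2$ and $\nu=P-(P+1)/(L-3)$. Then $\Gamma=1+LP$ and $\nu\ge(P-1)/2\ge21/2$. Moreover,
\[
\frac\Gamma{(L-1)\nu}\le\frac{1+5P}{2(P-1)}\le\frac{37}{14},\qquad\frac L{L-2}\le\frac53 .
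\]
Since $2(37/14)^{5/3}<21/2$, condition \eqref{eq:group} holds. Part 2 follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:high}.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

For three or more users, the user power needed to saturate the downlink is $4P_0/L^2+\Theta(P_0^{1/(L-1)})$ as $P_0\to\infty$. Without feedback it is $P_0/(L-1)+O(1)$. The equal-rate capacity is now known at high SNR, up to a vanishing error, for every relay power.

We have not determined the exact capacity for $P<P^*$, and Corollary~\ref{cor:high} shows that it is not always $\RUB$. The best constant in the second-order term of \eqref{eq:main} also remains open. Our methods give nothing new for two users.

\appendices

\section{Proof of Corollary~\ref{cor:group}}\label{app:group}

Define
\[
\rho_0=\frac1{2(L-s)}\log\frac\Gamma{(L-1)\nu},\qquad r_0=L(s-1)\rho_0,\qquad R_0=\frac{\log\big((L-1)\nu2^{-2r_0}\big)}{2(L-1)} .
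\]
Condition \eqref{eq:group} says that $\nu2^{-2r_0}\ge2$. Since $(L-s)+L(s-1)=s(L-1)$, we have $s\rho_0+R_0=\frac1{2(L-1)}\log\Gamma$. Any positive $R$ below the claimed rate can thus be written as $R=s\rho+R'$ with $0<\rho<\rho_0$ and $0<R'<R_0$.

Form the $L$ groups $\mathcal T_j=\{j,\dots,j+s-1\}$, with indices modulo $L$. Let $G_i$ consist of one integer $J_{ij}$ for each group $\mathcal T_j$ containing $i$. These integers are independent and uniform on $\{1,\dots,\lceil2^{N\rho}\rceil\}$. Let $F$ list the $L(s-1)$ differences $J_{ij}-J_{jj}$ with $i\in\mathcal T_j\setminus\{j\}$. Given $F$, every member of $\mathcal T_j$ knows $J_{jj}$. Set
\[
U_i=\sum_{j:\,i\in\mathcal T_j}u_j(J_{jj}),
\]
where the $u_j$ are independent Gaussian codebooks of length $N$ and variance slightly below $(P-\nu)/s$.

Given $(F,G_{A^c})$, the only unknowns are the $J_{jj}$ with $\mathcal T_j\subseteq A$, and there are at most $L-s$ of them. Recovering them from $U+V_A$ is a Gaussian multiple-access problem, with received powers close to $s(P-\nu)$ and noise variance at most $(L-1)\nu$. Any common rate $\rho<\rho_0$ is achievable in this problem. So we can fix codebooks that satisfy the power condition in \eqref{eq:hyp} and have vanishing error probability for every $A$ as $N\to\infty$. Fano's inequality gives
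\[
H_A+h_A-\frac12\log(2\pi ea\nu)=\frac1NI(G_A;F,U+V_A|G_{A^c})=sa\rho+o(1).
\]
Counting unknowns and differences gives
\[
H_A\ge(sa-(L-s))\rho-o(1),\qquad r\le L(s-1)\rho+o(1).
\]

Take $\sigma^2=1$. For large $N$ we have $r<r_0$ and $r<(L-1)R<\psi(P_0)$, so \eqref{eq:hyp} holds. By \eqref{eq:mono},
\[
H_A-r+h_A-h_0\ge sa\rho+\tfrac12\log(a\nu2^{-2r_0})-o(1)\ge a(s\rho+R_0)-o(1)>aR .
\]
Finally,
\[
aR-H_A+r\le aR'+s(L-1)\rho+o(1)\le(L-1)R+o(1)<\psi(P_0).
\]
Hence \eqref{eq:rate} holds, and Theorem~\ref{thm:sdf} applies.

\section{Proof of Achievability in Theorem~\ref{thm:main}}\label{app:main}

We prove that \eqref{eq:suff} implies $C=\RDL$. We first construct scalar Gaussian variables with coherent gain exactly $L^2/4$. We then replace them by lattice variables for which $F$ has entropy only $\RDL+O(1)$ per dimension.

Put $\Gamma=\gamma^{L-1}=1+P_0$, $M=\lceil\sqrt\gamma\rceil$, $K=\tau M$ and $d=L/2-1$. Here $\tau$ is a large constant, fixed in Lemma~\ref{lem:dio}. All implied constants depend only on $L$.

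\subsection{A Gaussian Model}

For $\mu\in\R^L$, put $\bar\mu=\sum_j\mu_j$ and $b_j=\bar\mu-\mu_j$. Define $x,y\in\R^L$ by the equations
\begin{equation}\label{eq:xy}
\sum_{j\ne k}(b_j-d\mu_k)(b_j+\mu_k)x_j=1,\qquad \frac L2\mu_ky_k=\sum_{j\ne k}(b_j-d\mu_k)x_j\qquad(1\le k\le L).
\end{equation}
At $\mu=(1,\dots,1)$, the first system is $\frac{L^2}2\sum_{j\ne k}x_j=1$. It is nonsingular, and it gives $x_j=2/(L^2(L-1))$ and $y_j=2/L^2$. So there is a compact box $\mathcal B=I_1\times\dots\times I_L$ near this point on which $x$ and $y$ are continuous and positive. We choose the intervals $I_j$ pairwise disjoint and of positive length, and we take $\mu\in\mathcal B$.

Let $g_i$ and $\theta_{ij}$ ($i\ne j$) be independent centered Gaussian variables, with variances $K^2x_i$ and $\tau^2y_j/(L-1)$. Then $\xi_j=M\sum_{i\ne j}\theta_{ij}$ has variance $K^2y_j$. Let
\[
G_i=\big(g_i,(\theta_{ij})_{j\ne i}\big),\qquad F=\Big(\sum_jg_j+\sum_j\xi_j,\ (\theta_{ij}-\theta_{i'j})_{j;\,i,i'\ne j}\Big).
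\]
Knowing $(G_k,F)$ is equivalent to knowing $g_k$, all $\theta_{ij}$ with $j\ne k$, the differences $\theta_{ik}-\theta_{i'k}$, and $J_k=\sum_{j\ne k}g_j+\xi_k$. Define
\[
T=\sum_j(b_jg_j-\mu_j\xi_j),\qquad \Xi_k=\sum_{j\ne k}(b_j-d\mu_k)g_j-\frac L2\mu_k\xi_k .
\]
These variables have three properties.
\begin{enumerate}
\item $T-\Xi_k=b_kg_k-\sum_{j\ne k}\mu_j\xi_j+d\mu_kJ_k$ is a function of $(G_k,F)$.
\item By the second equation in \eqref{eq:xy}, $\Xi_k$ is uncorrelated with $J_k$. So it is independent of $(G_k,F)$. The two equations together give $\E\Xi_k^2=K^2$.
\item Comparing coefficients gives $\sum_k\Xi_k=\frac L2T$.
\end{enumerate}
It follows that $\frac L2\E T^2=\sum_k\E(T\Xi_k)=LK^2$. Thus $\E T^2=2K^2$ and $\E(T-\Xi_k)^2=K^2$. Setting $U_k=\frac{2\sqrt\Gamma}{LK}(T-\Xi_k)$, we obtain
\begin{equation}\label{eq:gain}
U=\frac{\sqrt\Gamma}KT,\qquad \E U_k^2=\frac{4\Gamma}{L^2},\qquad \Var(U|F,G_k)=\Gamma .
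\end{equation}
If $2\le a\le L-2$, then $(F,G_{A^c})$ reveals every $\theta_{ij}$, and it reveals only the sum of the $g_j$ with $j\in A$. Since the intervals $I_j$ are disjoint,
\begin{equation}\label{eq:var}
\Var(U|F,G_{A^c})=\Gamma\min_\alpha\sum_{j\in A}x_j(\mu_j-\alpha)^2\ge c_0\Gamma
\end{equation}
for a constant $c_0>0$.

\subsection{Choice of $\mu$}

For each $A$ with $a\ge2$, fix $i_0\in A$. Let the vector $z$ consist of the $g_j$ with $j\in A\setminus\{i_0\}$, together with $\vartheta=\theta_{i_0k}$ if $A^c=\{k\}$. Given $(F,G_{A^c})$, the coordinates of $z$ are free. Every $g_i$ and $\theta_{ij}$ is an integer combination of them and of known quantities.

\begin{lemma}\label{lem:dio}
If $\tau$ is large enough in terms of $L$, then for every $\gamma\ge1$ some $\mu\in\mathcal B$ has the following property. For every $A$ with $a\ge2$, every nonzero integer vector $w$, and independent $V'\sim\mathcal N(0,\nu')$ with $\nu'\ge\gamma^{L-a}$,
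\[
\Var(w\cdot z\,|\,F,G_{A^c},U+V')\ge2^L .
\]
\end{lemma}

\begin{IEEEproof}
Write $w\cdot z=\sum_{j\in A}w_jg_j+w_0\vartheta$, with $w_{i_0}=0$. Terms involving $\vartheta$ or $w_0$ are omitted when $a\le L-2$. Given $G_{A^c}$ and the differences in $F$, the variables $g_j$ ($j\in A$) and $\vartheta$ are independent, and $\vartheta$ has variance $\tau^2y_k/(L-1)^2$. With $M'=(L-1)M$, the two remaining observations are equivalent to
\[
\sum_{j\in A}g_j+M'\vartheta\quad\text{and}\quad\sum_{j\in A}\mu_jg_j+(\bar\mu+\mu_k)M'\vartheta-\frac K{\sqrt\Gamma}V'.
\]
So the conditional variance is the minimum over real $\alpha,\beta$ of
\[
K^2\sum_{j\in A}x_j(w_j-\alpha-\beta\mu_j)^2+\frac{\tau^2y_k}{(L-1)^2}\big(w_0-M'(\alpha+\beta(\bar\mu+\mu_k))\big)^2+\frac{\beta^2K^2\nu'}\Gamma .
\]
If this minimum is below $2^L$, then the minimizers satisfy
\begin{gather}
w_j=\alpha+\beta\mu_j+O(1/K)\quad(j\in A),\qquad\beta=O(\gamma^{(a-1)/2}/K),\label{eq:dio1}\\
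w_0=M'(\alpha+\beta(\bar\mu+\mu_k))+O(1/\tau).\label{eq:dio2}
\end{gather}
Suppose that $w_j=0$ for all $j\in A$. The $\mu_j$ are separated and $a\ge2$, so \eqref{eq:dio1} gives $\alpha,\beta=O(1/K)$. Then \eqref{eq:dio2} gives $w_0=O(1/\tau)$. For large $\tau$ this forces $w=0$, a contradiction.

So some $w_j$ with $j\in A$ is nonzero. Put $\delta_j=\mu_j-\mu_{i_0}$ and fix $i_1\in A\setminus\{i_0\}$. By \eqref{eq:dio1}, $w_j=\beta\delta_j+O(1/K)$. For $j\ne i_0$, the numbers $|\delta_j|$ are bounded above and away from zero. Since $K\ge\tau$ is large, it follows that
\begin{itemize}
\item $w_{i_1}$ is a nonzero integer of size $O(\gamma^{(a-1)/2}/K)$;
\item $w_{i_1}\delta_j/\delta_{i_1}$ is within $O(1/K)$ of an integer for each $j\in A\setminus\{i_0,i_1\}$.
\end{itemize}
Now choose $\mu$ uniformly in $\mathcal B$. Fix a nonzero value of $w_{i_1}$ and condition on $\mu_{i_0}$ and $\mu_{i_1}$. The $a-2$ ratios in the second item are independent, and each is uniform on an interval of length bounded away from zero. So that item holds with probability $O(K^{-(a-2)})$. Summing over $w_{i_1}$ gives $O((\sqrt\gamma/K)^{a-1})=O(1/\tau)$. For large $\tau$, the sum of these probabilities over all $A$ is less than one.
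\end{IEEEproof}

Fix such $\tau$ and $\mu$, with $\tau$ also large enough that every $g_i$ and $\theta_{ij}$ has variance at least one.

\subsection{Passing to Lattices}

The estimates in this subsection use Poisson summation, in the manner of~\cite{banaszczyk,ling}. By \eqref{eq:siegel}, there is a lattice $\Lambda_N\subset\R^N$ of covolume one whose dual satisfies
\[
\sum_{u\in\Lambda_N^*}e^{-2\pi\|u\|^2}\le1+2^{-N/2}.
\]
Write $\varphi_\Sigma$ for the density of $\mathcal N(0,\Sigma\otimes I_N)$.

\begin{lemma}\label{lem:poisson}
Let $\Sigma$ be positive definite of order $m\le L$, with $w^{\mathsf T}\Sigma w\ge2^L$ for all nonzero $w\in\Z^m$. Then $\sum_{z\in\Lambda_N^m}\varphi_\Sigma(z-z_0)\to1$ as $N\to\infty$, uniformly in $z_0$.
\end{lemma}

\begin{IEEEproof}
By Poisson summation, the sum differs from one by at most
\[
\sum_{u\in(\Lambda_N^*)^m}\exp\big(-2\pi^2u^{\mathsf T}(\Sigma\otimes I_N)u\big)-1 .
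\]
Every lattice has a basis whose squared Gram--Schmidt lengths satisfy $d_{j+1}\ge d_j/2$~\cite{lll}. Apply this to $\Z^m$ with the form $\Sigma$, where $d_1\ge2^L$. After a unimodular change of variables, the quadratic form above becomes $\sum_jd_j\|u_j+\sum_{l>j}\omega_{jl}u_l\|^2$ with every $d_j\ge2$. Sum over $u_1,u_2,\dots$ in turn. A shifted Gaussian sum over a lattice is at most the centered one, again by Poisson summation. The error is therefore at most $(1+2^{-N/2})^m-1$.
\end{IEEEproof}

Replace each $g_i$ and $\theta_{ij}$, of variance $v$ say, by an independent variable on $\Lambda_N$ with probabilities proportional to $\varphi_v$. Keep the formulas for $G_i$, $F$ and $U_i$. In a basis of $\Lambda_N$, $F$ is a sum of integer-valued functions of the $G_i$, as Theorem~\ref{thm:sdf} requires.

\emph{Power:} The normalizing constant
\[
\zeta(v)=\sum_{g\in\Lambda_N}\varphi_v(g)=\sum_{u\in\Lambda_N^*}e^{-2\pi^2v\|u\|^2}
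\]
decreases in $v$. Differentiating the first sum shows that the lattice variable has second moment at most $Nv$. The variables are independent and centered, so \eqref{eq:gain} gives
\begin{equation}\label{eq:power}
\E\|U_k\|^2/N\le4\Gamma/L^2 .
\end{equation}

\emph{Entropy of $F$:} For $v\ge1$ we have $1\le\zeta(v)\le2$. So the lattice variable has no atom larger than $(2\pi v)^{-N/2}$, and its entropy is at least $\frac N2\log2\pi v$. Comparison with the law $\varphi_v/\zeta(v)$ shows that any variable on $\Lambda_N$ with second moment at most $Nv$ has entropy at most $\frac N2\log(2\pi ev)+1$. For $j\in A$,
\[
H(g_j)\le H(F|G_{A^c})\le H\Big(\sum_ig_i\Big)+\sum_{i\ne l}H(\theta_{il}).
\]
Hence, uniformly in $N$,
\begin{equation}\label{eq:HA}
H_A=\log K+O(1)=\RDL+O(1).
\end{equation}

\emph{Entropy of the sum:} Let $a\ge2$ and $V'\sim\mathcal N(0,\nu'I_N)$ with $\nu'\ge\gamma^{L-a}$. In the scalar model, let $\Sigma$ be the covariance of $z$ given $(F,G_{A^c})$, and let $\Sigma'\preceq\Sigma$ be its covariance when $U+V'$ is also given. By Lemma~\ref{lem:dio}, both matrices satisfy the hypothesis of Lemma~\ref{lem:poisson}.

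In the lattice model, the law of $z$ given $(F,G_{A^c})$ is proportional to $\varphi_\Sigma(z-z_0)$ on a power of $\Lambda_N$, for some $z_0$. This is because the two models have the same quadratic form in the exponent. Up to a known shift, $U=p\cdot z$ for a fixed real vector $p$. Put $v_A=p^{\mathsf T}\Sigma p$, which is the conditional variance in \eqref{eq:gain} or \eqref{eq:var}. Bayes' rule for Gaussian densities gives
\[
\varphi_\Sigma(z-z_0)\,\varphi_{\nu'}(u-p\cdot z)=\varphi_{v_A+\nu'}(u-p\cdot z_0)\,\varphi_{\Sigma'}(z-z_1),
\]
where $z_1$ does not depend on $z$. Sum over $z$ and apply Lemma~\ref{lem:poisson}. The conditional density of $U+V'$ is then within a factor $1+o(1)$ of a Gaussian density of variance $v_A+\nu'$, uniformly in $u$ and in the conditioning. Consequently, as $N\to\infty$,
\begin{equation}\label{eq:gauss}
\frac1Nh(U+V'|F,G_{A^c})\to\frac12\log2\pi e(v_A+\nu').
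\end{equation}

Take $\nu=c\gamma$ with $c\ge1$, and assume that $\gamma\ge Lc$. For $a=L-1$, use \eqref{eq:gauss} with $\nu'=a\nu$ and $v_A=\Gamma$. For large $N$ this gives
\begin{equation}\label{eq:top}
h_A-h_0\ge\tfrac12\log\Gamma=(L-1)\RDL .
\end{equation}
For $2\le a\le L-2$, take $\nu'=\gamma^{L-a}\ge a\nu$. Additional noise cannot increase mutual information. So \eqref{eq:var} and \eqref{eq:gauss} give, for large $N$,
\begin{align}
h_A-h_0&\ge\tfrac12\log(a\nu)+\tfrac1NI(U;U+V'|F,G_{A^c})\nonumber\\
&\ge\tfrac12\log(c\gamma)+\tfrac12\log(c_0\gamma^{a-1})\nonumber\\
&=a\RDL+\tfrac12\log c-O(1).\label{eq:low}
\end{align}
The final bound also holds for $a=1$, since $h_A-h_0\ge\frac12\log\nu$. The implied constants in \eqref{eq:HA} and \eqref{eq:low} do not depend on $c$.

\subsection{Applying Theorem~\ref{thm:sdf}}

Concatenate $L$ independent copies of this construction, one for each cyclic shift of the users. Each normalized quantity is replaced by its average over the shifts, so \eqref{eq:power}, \eqref{eq:HA}, \eqref{eq:top} and \eqref{eq:low} remain valid. Since $H_A$ is nondecreasing in $A$, we now also have $H_A=r$ for every $A$ of size $L-1$.

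Take $\sigma^2=1$. Choose first $c$ and then $\gamma_0$ sufficiently large in terms of $L$, and assume \eqref{eq:suff}. The power condition in \eqref{eq:hyp} follows from \eqref{eq:power}. By \eqref{eq:HA}, $2^{2r}=O(\gamma)$, so $\nu>2\cdot2^{2r}$. Also $r=\RDL+O(1)<(L-1)\RDL=\psi(P_0)$. Thus \eqref{eq:hyp} holds.

For $a=L-1$, the right side of \eqref{eq:rate} equals $(L-1)\RDL$, by \eqref{eq:top}. For $a\le L-2$, \eqref{eq:HA} and \eqref{eq:low} show that it is at least
\[
\min\big\{a\RDL+\tfrac12\log c,\ (L-1)\RDL\big\}-O(1)\ge a\RDL .
\]
So every $R<\RDL$ satisfies \eqref{eq:rate}, and $C=\RDL$.

\end{document}
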